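\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Homeo}{Homeo}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\diam}{diam}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mt}{M_{\mathrm{t}}}

\title[Minimal tame flows of Roelcke precompact groups]{Roelcke precompact groups have metrizable universal minimal tame flows}
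\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 37B05; Secondary: 03C15, 03C45, 05D10, 22F50}
\keywords{Roelcke precompact group, universal minimal flow, tame flow, VC dimension, Ramsey degree}

\begin{document}

\begin{abstract}
We prove that every minimal tame flow of a Roelcke precompact Polish group is metrizable, and that the universal one is a compact group extension of a strongly proximal flow. On the combinatorial side, every $\omega$-categorical structure has finite Ramsey degrees for colorings of bounded VC dimension. Metrizability and finiteness of Ramsey degrees are both known to fail for arbitrary flows and colorings.
\end{abstract}

\maketitle

\section{Introduction}

Since the work of Kechris, Pestov, and Todorcevic \cite{KPT}, structural Ramsey theory has been tied to the study of the universal minimal flow $M(G)$ of a Polish group $G$. The main dividing line is metrizability. Melleray, Nguyen Van Th\'e, and Tsankov \cite{MNT} showed that if $M(G)$ is metrizable and has a $G_\delta$ orbit, then it is the completion of $G/H$ for a closed, extremely amenable subgroup $H$. This subgroup is \emph{co-precompact}: for every neighborhood $V$ of $1_G$, we have $G=VEH$ with $E$ finite. The assumption on the orbit was removed in \cite{Zu} for closed subgroups of $S_\infty$ and in \cite{BMT} in general. For the automorphism group of a Fra\"iss\'e structure, metrizability of $M(G)$ is equivalent to the finiteness of all Ramsey degrees, and to the existence of a precompact Ramsey expansion \cite{Zu}.

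It was hoped that this theory would apply to every \emph{Roelcke precompact} Polish group, that is, whenever each neighborhood $V$ of $1_G$ satisfies $G=VEV$ for some finite $E$. This class contains the automorphism groups of all $\omega$-categorical structures.

\begin{question}[{\cite[Questions 1.1 and 1.5]{MNT}}; see also \cite{BPT}]\label{q:main}
Must a Roelcke precompact Polish group have a metrizable universal minimal flow? Must an $\omega$-categorical structure have a precompact Ramsey expansion?
\end{question}

Evans, Hubi\v{c}ka, and Ne\v{s}et\v{r}il \cite{EHN} answered both parts negatively. There are now counterexamples with amenable automorphism groups \cite{BHJN}, even among finitely bounded homogeneous structures \cite{BHK}. The purpose of this paper is to show that metrizability, together with its main dynamical and combinatorial consequences, nevertheless holds for \emph{all} Roelcke precompact Polish groups within the class of tame flows.

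A \emph{$G$-flow} is a nonempty compact Hausdorff space $X$ with a continuous $G$-action. Let $f\in C(X)$ be real-valued and let $\alpha<\beta$. A family $(g_i)_{i\in I}$ in $G$ is \emph{$(\alpha,\beta)$-independent} for $f$ if for all disjoint finite $P,Q\subseteq I$, there is $x\in X$ with
\[
f(g_ix)<\alpha \quad (i\in P),\qquad f(g_ix)>\beta\quad (i\in Q).
\]
The function $f$ is \emph{tame} if it has no infinite independent family, for any $\alpha<\beta$. The flow $X$ is \emph{tame} if all $f\in C(X)$ are; see \cite{GM06,GM18,Gl}. By Rosenthal's theorem \cite{Ro}, $f$ is tame iff every sequence of its translates has a pointwise convergent subsequence. Hence the tame functions form a closed invariant subalgebra of $C(X)$, and tameness passes to subflows, factors, and products. The algebra of tame functions on $M(G)$ defines the \emph{universal minimal tame flow} $\Mt(G)$, which maps onto every minimal tame $G$-flow.

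\begin{theorem}\label{t:metr}
Let $G$ be a Roelcke precompact Polish group. Then $\Mt(G)$ is metrizable. Equivalently, every minimal tame $G$-flow is metrizable.
\end{theorem}

In particular, if $M(G)$ is tame ($G$ is \emph{intrinsically tame} in the sense of \cite{GM18}), then by \cite{MNT,BMT}, $G$ has a co-precompact, extremely amenable subgroup.

The analogue of Theorem~\ref{t:metr} was known for the lower levels of the Glasner--Megrelishvili hierarchy. Weakly almost periodic functions on $G$ are uniformly continuous on both sides, so they form a separable algebra (see \cite{BT}), and Ibarluc\'ia \cite{Ib} proved that Asplund functions on $G$ are weakly almost periodic. At those levels, however, all minimal flows are equicontinuous. Tame flows include actions on circles and on boundaries of trees, for which the functions $g\mapsto f(gx)$ need not be uniformly continuous on both sides.

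The next theorem recovers for tame flows the properties that were obtained in \cite{MNT} for all minimal flows when $M(G)$ is metrizable.

\begin{theorem}\label{t:structure}
Let $G$ be a Roelcke precompact Polish group and $K=\Aut(\Mt(G))$.
\begin{enumerate}
\item\label{i:coal} Every endomorphism of a minimal tame $G$-flow is an automorphism, and the automorphism group of the flow is compact. In particular, $K$ is compact.
\item\label{i:smooth} Isomorphism of minimal tame $G$-flows is smooth.
\item\label{i:prox} The flow $\Mt(G)/K$ is strongly proximal, and it maps onto every minimal, tame, proximal $G$-flow.
\end{enumerate}
\end{theorem}

For a general group, Glasner's structure theorem \cite{Gl} builds metrizable minimal tame flows from strongly proximal, isometric, and almost one-to-one extensions. By Theorem~\ref{t:structure}, no almost one-to-one extension is needed to reach $\Mt(G)$.

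For expansive flows, we also recover the generic orbit. A flow $X$ with a compatible metric $\rho$ is \emph{expansive} if there is $c>0$ such that $\sup_g\rho(gx,gy)>c$ whenever $x\ne y$.

\begin{theorem}\label{t:expansive}
A Roelcke precompact Polish group has only countably many minimal, tame, expansive flows up to isomorphism. Each of them has a $G_\delta$ orbit with co-precompact stabilizers.
\end{theorem}

To state the combinatorial counterpart, let $\bF$ be an $\omega$-categorical Fra\"iss\'e structure, $G=\Aut(\bF)$, and $\bA$ a finite substructure. Let $\Emb(\bA,\bF)$ be the set of embeddings of $\bA$ in $\bF$. A finite coloring of this set has \emph{VC dimension at most $d$} if for each color class $S$, the family $\{gS:g\in G\}$ shatters no set of size $d+1$.

\begin{theorem}\label{t:ramsey}
Let $\bF$, $G$, $\bA$ be as above, let $\Omega=\Emb(\bA,\bF)$, and let $d\in\mathbb N$.
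\begin{enumerate}
\item\label{i:fin} Only finitely many minimal subflows of $2^\Omega$ have VC dimension at most $d$.
\item\label{i:exp} There is a closed oligomorphic subgroup $H\le G$ such that the orbit closure of every finite coloring of $\Omega$ of VC dimension at most $d$ contains an $H$-invariant coloring.
\item\label{i:deg} There is $t\in\mathbb N$ such that for every such coloring, with any number of colors, and every finite $\bB\subseteq\bF$, some copy $\bB'$ of $\bB$ has at most $t$ colors on $\Emb(\bA,\bB')$.
\end{enumerate}
\end{theorem}

Item \ref{i:exp} provides one precompact expansion of $\bF$ that accounts for all these colorings. The theory of $\bF$ may have the independence property, and the colorings are not assumed definable. Ramsey properties for other restricted kinds of colorings (stable, definable, externally definable) were studied in \cite{NVT19,KLM}.

One part of the theory of \cite{MNT,BMT} is not obtained here in full. We do not know whether expansiveness is needed for the $G_\delta$ orbit in Theorem~\ref{t:expansive}, or whether $t$ in Theorem~\ref{t:ramsey} must depend on $d$.

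\begin{question}
Does $\Mt(G)$ have a $G_\delta$ orbit for every Roelcke precompact Polish group $G$?
\end{question}

In Section~\ref{s:contr}, we find in every tame flow an open set that can be contracted as far as a given function can see. In Section~\ref{s:aut}, we deduce that nearby subflows contain uniformly close orbits, and use this to study automorphisms. Section~\ref{s:metr} contains the proofs of Theorems~\ref{t:metr}, \ref{t:expansive}, and~\ref{t:ramsey}. Section~\ref{s:prox} treats proximal flows, and Section~\ref{s:ex} gives examples.

\section{Contracting open sets in tame flows}\label{s:contr}

Until the end of Section~\ref{s:prox}, $G$ is a Roelcke precompact Polish group. Neighborhoods of $1_G$ are open and symmetric, and $\|\cdot\|$ denotes the supremum norm. For a continuous function $f$ on a flow, put
\[
\omega_f(V)=\sup_{v\in V}\|f\circ v-f\|.
\]
By compactness, $\omega_f(V)\to0$ as $V$ shrinks to $1_G$.

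The first lemma is well known; see \cite{BT}.

\begin{lemma}\label{l:tuples}
For every $k\geq1$ and neighborhood $V$ of $1_G$, there is a finite $E\subseteq G$ such that every tuple in $G^k$ has the form $(v_1e_1g,\dots,v_ke_kg)$ with $v_i\in V$, $e_i\in E$, and $g\in G$.
\end{lemma}
\begin{proof}
The case $k=1$ is trivial. For the inductive step, take $W$ with $W^2\subseteq V$ and let $E_0$ work for $k$ and $W$. Put $V'=\bigcap_{e\in E_0}e^{-1}We$ and write $G=VE_1V'$ with $E_1$ finite. Given $g_1,\dots,g_{k+1}$, find $g$ and $e_i\in E_0$ with $g_i\in We_ig$ for $i\le k$. Next find $v'\in V'$ with $g_{k+1}\in VE_1v'g$. For $i\le k$, we have $e_i\in We_iv'$, so $g_i\in Ve_iv'g$. Thus $E_0\cup E_1$ works.
\end{proof}

The next lemma appears in \cite{Ib} for functions that are uniformly continuous on both sides.

\begin{lemma}\label{l:null}
Let $f$ be a tame function on a $G$-flow and $\alpha<\beta$. Then the finite $(\alpha,\beta)$-independent families for $f$ have bounded size.
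\end{lemma}
\begin{proof}
Suppose that $(g^N_1,\dots,g^N_N)$ is independent for each $N$, and put $\eta=(\beta-\alpha)/3$. Lemma~\ref{l:tuples} and the pigeonhole principle give infinite sets $I_1\supseteq I_2\supseteq\cdots$ with $\min I_n\ge n$ such that for all $N,N'\in I_n$, some $g\in G$ satisfies
\[
\|f\circ g_i^N-f\circ (g_i^{N'}g)\|<2^{-n}\eta\qquad(i\le n).
\]
Right translation preserves independence and these norms. Choosing one index in each $I_n$ and translating successively, we obtain independent tuples $(h^n_1,\dots,h^n_n)$ with $\|f\circ h^n_i-f\circ h^{n+1}_i\|<2^{-n}\eta$ for $i\le n$. Then $\|f\circ h^i_i-f\circ h^n_i\|<\eta$ whenever $i\le n$. So $(h^i_i)_{i\ge1}$ is $(\alpha+\eta,\beta-\eta)$-independent, contradicting tameness.
\end{proof}

We now need a statement that involves no group. Given $\cF\subseteq[0,1]^\Omega$, call a finite set $S\subseteq\Omega$ \emph{$(\alpha,\beta)$-shattered} if for every $P\subseteq S$, some $\phi\in\cF$ is below $\alpha$ on $P$ and above $\beta$ on $S\setminus P$.

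For $\{0,1\}$-valued classes, the next proposition follows from the bound on recursive teaching dimension of Chen, Cheng, and Tang \cite{CCT}; see also Bays, Kaplan, and Simon \cite{BKS} on compressible types. We need a real-valued version. Its proof adapts the compactness argument with finitely satisfiable types that is used for the honest definitions of Chernikov and Simon; see \cite{CS} and \cite[Chapter~3]{Si}.

\begin{prop}\label{p:compress}
Let $\cF\subseteq[0,1]^\Omega$ be nonempty, and suppose that for all $\alpha<\beta$, the $(\alpha,\beta)$-shattered sets have bounded size. Then for every $\varepsilon>0$, there are $k\in\mathbb N$ and $\delta>0$ with the following property. For every finite $A\subseteq\Omega$, there are $\phi\in\cF$ and $D\subseteq\Omega$ with $|D|\le k$ such that any two elements of $\cF$ that are within $\delta$ of $\phi$ on $D$ are within $\varepsilon$ of each other on $A$.
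\end{prop}
\begin{proof}
Fix an integer $m\geq2$ with $2/m\le\varepsilon$. Let $\cM$ be the first-order structure with sorts $\Omega$ and $\cF$ and, for each rational $q$, a relation $R_q(\phi,a)$ expressing $\phi(a)<q$. Let $\kappa$ be an infinite cardinal at least as large as the number of ultrafilters on $\Omega$, and let $\cM^*=(\Omega^*,\cF^*)$ be a $\kappa^+$-saturated elementary extension of $\cM$. For $\phi\in\cF^*$ and $b\in\Omega^*$, put $\phi(b)=\inf\{q:R_q(\phi,b)\}$. Then
\[
\phi(b)<q\implies R_q(\phi,b)\implies\phi(b)\le q.
\]

A \emph{condition} is the restriction $c$ of one of these real-valued functions to a subset of $\Omega^*$ of size at most $\kappa$. Let $[c]$ be the set of $\phi\in\cF^*$ that extend $c$. A \emph{box around $c$} is a formula
\begin{equation}\label{e:box}
\sigma(y)=\bigwedge_{i=1}^k\big(\neg R_{q_i}(y,d_i)\wedge R_{r_i}(y,d_i)\big),\qquad d_i\in\dom c,\quad q_i<c(d_i)<r_i.
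\end{equation}
Boxes around $c$ are closed under conjunction, and $[c]$ is the set of elements that satisfy all of them. By saturation, the union of a chain of at most $\kappa$ conditions is a condition.

For $1\le j<m$, say that $c$ \emph{splits $b\in\Omega^*$ at $j$} if there are $\phi_0,\phi_1\in[c]$ with $\phi_0(b)\le j/m$ and $\phi_1(b)\ge(j+1)/m$. By saturation, this depends only on the type of $b$ over $\dom c$. For an ultrafilter $p$ on $\Omega$ and $B\subseteq\Omega^*$, let $p|B$ be the complete type consisting of the formulas $\theta(x)$ over $B$ with $\{a\in\Omega:\cM^*\models\theta(a)\}\in p$. It is realized in $\Omega^*$ when $|B|\le\kappa$. Say that $c$ \emph{splits $p$ at $j$} if it splits the realizations of $p|\dom c$ at $j$. If $c$ does not split $p$ at $j$, then no extension of $c$ does.

\smallskip
\emph{Claim 1. For all $c$, $p$, and $j$, some extension of $c$ does not split $p$ at $j$.}

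Suppose otherwise. We construct points $b_1,b_2,\dots$ and, for $s\in\{0,1\}^n$, conditions $c_s\supseteq c$ with domain $B_n=\dom c\cup\{b_1,\dots,b_n\}$. Start with $c_\emptyset=c$. At stage $n$, let $b_{n+1}$ realize $p|B_n$. Every $c_s$ splits $b_{n+1}$ at $j$, so it has extensions $c_{s0},c_{s1}$ to $B_{n+1}$ with
\[
c_{s0}(b_{n+1})\le j/m,\qquad c_{s1}(b_{n+1})\ge (j+1)/m.
\]
Choose rationals $j/m<\alpha<\beta<(j+1)/m$. An element $\phi\in[c_s]$ satisfies $R_\alpha(\phi,b_i)$ when $s_i=0$ and $\neg R_\beta(\phi,b_i)$ when $s_i=1$. By elementarity, $\Omega$ has an $(\alpha,(\alpha+\beta)/2)$-shattered subset of size $n$ for every $n$. This contradiction proves the claim.

\smallskip
There are at most $\kappa$ pairs $(p,j)$. Applying Claim~1 to each in turn, and taking unions at limit stages, we obtain a condition $c$ that splits no $p$ at any $j$. For a box $\sigma$ around $c$, let $\theta_\sigma(x)$ be the formula
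\[
\bigvee_{1\le j<m}\exists y_0,y_1\ \big(\sigma(y_0)\wedge\sigma(y_1)\wedge R_{j/m}(y_0,x)\wedge\neg R_{(j+1)/m}(y_1,x)\big).
\]

\emph{Claim 2. For some box $\sigma$ around $c$, no element of $\Omega$ satisfies $\theta_\sigma$.}

Otherwise, the sets $\{a\in\Omega:\cM^*\models\theta_\sigma(a)\}$ form a filter base, and so belong to an ultrafilter $p$. A realization $b$ of $p|\dom c$ satisfies every $\theta_\sigma$. Since boxes are closed under conjunction, the same $j$ works for all $\sigma$. By saturation, $c$ splits $b$ at $j$, contrary to the choice of $c$. This proves the claim.

\smallskip
Write this box as in \eqref{e:box}; this defines $k$. Choose a rational $\delta>0$ with $q_i+\delta<c(d_i)<r_i-\delta$ for all $i$, and let $\sigma'$ be the box with these smaller intervals. Let $A\subseteq\Omega$ be finite. In $\cM^*$, there are parameters $d_1,\dots,d_k$ for which $\sigma'$ has a solution and no $a\in A$ satisfies $\theta_\sigma$. This is a first-order statement about $A$, so such parameters exist in $\Omega$. Let $D$ be the set of these parameters, and let $\phi\in\cF$ satisfy $\sigma'$.

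If $\phi_0,\phi_1\in\cF$ are within $\delta$ of $\phi$ on $D$, then both satisfy $\sigma$. Hence for $a\in A$, there is no $j$ with $\phi_0(a)<j/m$ and $\phi_1(a)\ge(j+1)/m$. It follows that $\phi_1(a)-\phi_0(a)<2/m$, and the same holds with the roles reversed.
\end{proof}

Call $T\subseteq G$ \emph{thick} if for every finite $A\subseteq G$, there is $g\in G$ with $Ag\subseteq T$.

\begin{prop}\label{p:contract}
Let $X$ be a $G$-flow, let $f\colon X\to\R^n$ have continuous, tame coordinates, and let $\varepsilon>0$. Then there is a nonempty open $U\subseteq X$ such that
\[
T(U)=\{g\in G:\diam f(gU)\le\varepsilon\}
\]
is thick.
\end{prop}
\begin{proof}
We may assume that $f$ takes values in $[0,1]^n$. By Lemma~\ref{l:null}, Proposition~\ref{p:compress} applies to the class of functions $(g,i)\mapsto f_i(gx)$, $x\in X$, on $G\times\{1,\dots,n\}$. Let $k\geq1$ and $\delta$ be as given there. Choose $V$ with $\omega_f(V)<\delta/4$, and let $E$ be given by Lemma~\ref{l:tuples} for $k$ and $V$. Let $\mathcal U$ be a finite cover of $X$ by nonempty open sets on which every $f\circ e$, $e\in E$, varies by less than $\delta/2$.

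Let $A\subseteq G$ be finite. There are $x_0\in X$ and $d_1,\dots,d_k\in G$ such that each $f\circ a$, $a\in A$, varies by at most $\varepsilon$ on
\[
P=\{x\in X:\|f(d_ix)-f(d_ix_0)\|\le\delta\text{ for all }i\le k\}.
\]
Write $d_i=v_ie_ig$ as in Lemma~\ref{l:tuples}, and take $U\in\mathcal U$ containing $gx_0$. If $gx\in U$, then $\|f(d_ix)-f(d_ix_0)\|<\delta/4+\delta/2+\delta/4$. Thus $g^{-1}U\subseteq P$, and $Ag^{-1}\subseteq T(U)$.

Since $\mathcal U$ is finite and the finite subsets of $G$ are directed by inclusion, one $U\in\mathcal U$ works for all $A$.
\end{proof}

\section{Rigidity and automorphisms of minimal tame flows}\label{s:aut}

For a $G$-flow $X$ and $f\in C(X)$, define
\[
d_f(x,y)=\sup_{g\in G}|f(gx)-f(gy)|.
\]
This is a $G$-invariant, lower semicontinuous pseudometric. We equip the set of subflows of $X$ with the Vietoris topology, in which it is compact. The next proposition converts Vietoris closeness into closeness for $d_f$.

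\begin{prop}\label{p:rigid}
Let $X$ be a $G$-flow, $f\in C(X)$, and $Y\subseteq X$ a subflow on which $f$ is tame. For every $\varepsilon>0$, there are a point $y\in Y$ and a neighborhood $\cO$ of $Y$ such that every subflow $Z\in\cO$ contains a point $z$ with $d_f(y,z)\le\varepsilon$.
\end{prop}
\begin{proof}
Put $\eta=\varepsilon/4$. By Proposition~\ref{p:contract}, there is an open $U\subseteq X$ meeting $Y$ such that
\[
T=\{g\in G:\diam f(g(U\cap Y))\le\eta\}
\]
is thick. Fix $y_0\in U\cap Y$. Choose open neighborhoods $U_0,U_1$ of $y_0$ and a neighborhood $V$ of $1_G$ with
\[
\overline{VU_0}\subseteq U_1,\qquad VU_1\subseteq U,\qquad \omega_f(V)\le\eta.
\]
Write $G=VEV$ with $E$ finite. Let $N$ be the set of $x\in X$ such that either $x\notin\overline{VU_0}$, or there is $x'\in Y\cap U_1$ with $|f(ex)-f(ex')|<\eta$ for all $e\in E$. This set is open and contains $Y$. Therefore
\[
\cO=\{Z: Z\subseteq N\text{ and }Z\cap U_0\ne\emptyset\}
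\]
is a neighborhood of $Y$.

Let $Z\in\cO$ be a subflow and $z_0\in Z\cap U_0$. We claim that
\begin{equation}\label{e:close}
|f(tz_0)-f(ty_0)|\le\varepsilon\qquad\text{for all }t\in T.
\end{equation}
Write $t=vev'$ with $v,v'\in V$ and $e\in E$. The point $x=v'z_0$ lies in $N\cap VU_0$, so there is a corresponding $x'\in Y\cap U_1$. Put $y_1=v'^{-1}x'\in U\cap Y$. As $tz_0=vex$ and $ty_1=vex'$, we have $|f(tz_0)-f(ty_1)|\le3\eta$. As $t\in T$, we have $|f(ty_1)-f(ty_0)|\le\eta$. This gives \eqref{e:close}.

Since $T$ is thick, there is a net $(g_\lambda)$ such that for each $g\in G$, eventually $gg_\lambda\in T$. We may assume that $g_\lambda y_0$ converges to some $y\in Y$, which does not depend on $Z$. By \eqref{e:close}, any cluster point $z$ of $(g_\lambda z_0)$ satisfies $d_f(y,z)\le\varepsilon$.
\end{proof}

As a first consequence, all minimal subflows of a tame flow are recurrent at a common rate.

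\begin{cor}\label{c:uniform}
Let $h$ be a tame function on a $G$-flow $X$ and $\varepsilon>0$. There is a finite $C\subseteq G$ such that for every minimal subflow $Z\subseteq X$ and every $z\in Z$,
\[
\max_Z h\le\max_{g\in C}h(gz)+\varepsilon.
\]
\end{cor}
\begin{proof}
Put $\eta=\varepsilon/3$. Cover the space of subflows by finitely many neighborhoods given by Proposition~\ref{p:rigid} for $h$ and $\eta/2$. From each of them that contains a minimal subflow, choose one; call these $Z_1,\dots,Z_n$. By minimality and compactness, there is a finite $C$ such that $\max_{Z_i}h\le\max_{g\in C}h(gz')+\eta$ for all $i$ and $z'\in Z_i$.

Let $Z$ be minimal. For some $i$, the closed invariant set
\[
\{(z,z')\in Z\times Z_i:d_h(z,z')\le\eta\}
\]
is nonempty, so it projects onto $Z$. Given $z\in Z$, choose a corresponding $z'$. Then
\[
\max_Zh\le\max_{Z_i}h+\eta\le\max_{g\in C}h(gz')+2\eta\le\max_{g\in C}h(gz)+3\eta.\qedhere
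\]
\end{proof}

From now on, write $M=M(G)$ and $\Gamma=\Aut(M)$. We use the standard fact that every minimal subflow of $M\times M$ is the graph of an element of $\Gamma$; see the proof of \cite[Theorem~4.1]{MNT}. It implies that any two $G$-maps $\pi,\pi'$ from $M$ to a minimal flow satisfy $\pi'=\pi\circ\gamma$ for some $\gamma\in\Gamma$: take a minimal subflow of $\{(x,x'):\pi'(x)=\pi(x')\}$.

\begin{prop}\label{p:precompact}
If $f\in C(M)$ is tame, then $\{f\circ\gamma:\gamma\in\Gamma\}$ is totally bounded in $C(M)$.
\end{prop}
\begin{proof}
The function $h(x,x')=|f(x)-f(x')|$ is tame on $M\times M$. Let $C$ be given by Corollary~\ref{c:uniform} for $h$ and $\varepsilon$, and fix $x_0\in M$. For $\gamma,\gamma'\in\Gamma$, the subflow $\{(\gamma x,\gamma'x):x\in M\}$ is minimal. Hence
\[
\|f\circ\gamma-f\circ\gamma'\|\le\max_{g\in C}|f(g\gamma x_0)-f(g\gamma'x_0)|+\varepsilon.
\]
The conclusion follows because bounded subsets of $\R^C$ are totally bounded.
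\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:structure}\,\ref{i:coal}]
Let $\pi\colon M\to\Mt(G)$ be the quotient map. The group $\Gamma$ preserves the algebra of tame functions, so it acts on $\Mt(G)$ by automorphisms. If $\theta$ is an endomorphism of $\Mt(G)$, then $\theta\circ\pi=\pi\circ\gamma$ for some $\gamma\in\Gamma$. Thus the set of endomorphisms, the group $K$, and the image of $\Gamma$ all coincide. The first is closed under uniform limits, and the last is equicontinuous by Proposition~\ref{p:precompact}. By the Arzel\`a--Ascoli theorem, $K$ is compact.

Let $X$ be any minimal tame flow. Composing with $\pi$, we see that
\begin{equation}\label{e:maps}
\text{for all $G$-maps }\tau,\tau'\colon \Mt(G)\to X,\text{ there is }k\in K\text{ with }\tau'=\tau\circ k.
\end{equation}
Fix $\tau$, and let $\mathcal R$ be the closed equivalence relation $\tau(x)=\tau(x')$. The set $K_0=\{k\in K:k\mathcal R\subseteq\mathcal R\}$ is a closed submonoid of a compact group, and hence a subgroup. Each $k\in K_0$ induces an automorphism of $X$, which depends continuously on $k$. By \eqref{e:maps}, every endomorphism of $X$ arises in this way. So every endomorphism is invertible, and $\Aut(X)$ is compact.
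\end{proof}

\section{Metrizability of the universal minimal tame flow}\label{s:metr}

Proposition~\ref{p:rigid} controls the tame functions on $M$ up to the action of $\Gamma$, and Proposition~\ref{p:precompact} controls each $\Gamma$-orbit. Together they give separability.

\begin{proof}[Proof of Theorem~\ref{t:metr}]
Suppose that the algebra of tame functions on $M$ is not separable. Then there are $\varepsilon>0$ and an uncountable set $S$ of tame functions $M\to[0,1]$ whose pairwise distances exceed $3\varepsilon$.

Let $G$ act on $[0,1]^G$ by $(h\cdot\phi)(g)=\phi(gh)$. For $f\in S$, define an equivariant map $\pi_f\colon M\to[0,1]^G$ by $\pi_f(x)(g)=f(gx)$, and put $Y_f=\pi_f(M)$. Fix a countable dense $Q\subseteq G$ and a decreasing basis $(V_m)$ at $1_G$. Associate to $f$ the pair
\[
\big((\omega_f(V_m))_m,\ \{\phi|_Q:\phi\in Y_f\}\big).
\]
It belongs to the product of $[0,1]^{\mathbb N}$ with the hyperspace of $[0,1]^Q$, which is separable and metrizable. As $S$ is uncountable, there are $f\in S$ and distinct $f_1,f_2,\dots\in S$ whose pairs converge to that of $f$.

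We have $\sup_n\omega_{f_n}(V_m)\to0$ as $m\to\infty$. Indeed, if $\omega_f(V_m)<\eta$, the same holds for all but finitely many $f_n$, and increasing $m$ takes care of the others. Let $X$ be the closure of $Y_f\cup\bigcup_nY_{f_n}$ in $[0,1]^G$. Then $|\phi(vg)-\phi(g)|\to0$ as $v\to1_G$, uniformly in $\phi\in X$ and $g\in G$. It follows that $X$ is a $G$-flow and that restriction to $Q$ embeds $X$ topologically in $[0,1]^Q$. In particular, $Y_{f_n}\to Y_f$ as subflows of $X$.

Apply Proposition~\ref{p:rigid} to the function $\phi\mapsto\phi(1_G)$, which is tame on $Y_f$ and whose associated pseudometric is the uniform distance. For all large $n$, the closed invariant set
\[
\{(x,x')\in M\times M:\|\pi_{f_n}(x)-\pi_f(x')\|\le\varepsilon\}
\]
is nonempty. It therefore contains the graph of some $\gamma_n\in\Gamma$, and $\|f_n-f\circ\gamma_n\|\le\varepsilon$. By Proposition~\ref{p:precompact}, there are large $n\ne n'$ with $\|f\circ\gamma_n-f\circ\gamma_{n'}\|\le\varepsilon$. Then $\|f_n-f_{n'}\|\le3\varepsilon$, a contradiction.
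\end{proof}

\subsection{The isomorphism relation}
We parametrize minimal tame flows by closed, $G$-invariant equivalence relations on $\Mt(G)$. By Theorem~\ref{t:metr} and \cite[Section~3.1]{MNT}, these form a Polish space. Recall that an equivalence relation is \emph{smooth} if it is Borel reducible to equality. The following argument is the one used in \cite{MNT} for $M(G)$.

\begin{proof}[Proof of Theorem~\ref{t:structure}\,\ref{i:smooth}]
By \eqref{e:maps}, the quotients of $\Mt(G)$ by $\mathcal R_1$ and $\mathcal R_2$ are isomorphic iff $k\mathcal R_1=\mathcal R_2$ for some $k\in K$. Thus isomorphism is the orbit relation of a continuous action of a compact metrizable group, which is smooth.
\end{proof}

\subsection{Generic orbits}
We use the following criterion, due to Rosendal \cite[Proposition~3.2]{BMT}. A topologically transitive Polish $G$-space has a comeager orbit iff for every neighborhood $W$ of $1_G$, every nonempty open set contains a nonempty open $O$ such that $WO_1\cap O_2\ne\emptyset$ for all nonempty open $O_1,O_2\subseteq O$. We also use Effros's theorem: a comeager orbit $Gx_0$ is $G_\delta$, and the map $g\mapsto gx_0$ is open onto it.

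\begin{lemma}\label{l:generic}
Let $X$ be a metrizable minimal $G$-flow. Suppose that there is a nonempty open $U\subseteq X$ such that every nonempty open set contains a translate of $U$. Then $X$ has a $G_\delta$ orbit with co-precompact stabilizers.
\end{lemma}
\begin{proof}
Call a family $(O_n)$ of nonempty open sets \emph{$W$-separated} if $WO_n\cap O_m=\emptyset$ for $n\ne m$. Every such family is finite. To see this, fix $x\in U$, choose $V$ with $V^2\subseteq W$ and $Vx\subseteq U$, and write $G=VEV$ with $E$ finite. If $O_n\supseteq vev'U$, with $v,v'\in V$ and $e\in E$, then $vex\in O_n$. So each $O_n$ meets one of the sets $Vex$, and no two meet the same one.

Suppose that Rosendal's criterion fails for $W$ and an open set $O'_0$. Then we can choose inductively nonempty open sets $O_{n+1},O'_{n+1}\subseteq O'_n$ with $WO_{n+1}\cap O'_{n+1}=\emptyset$. The family $(O_n)$ is infinite and $W$-separated, which is impossible. Hence there is a comeager orbit $Gx_0$.

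Suppose that the stabilizer $H$ of $x_0$ is not co-precompact. Then there are $W$ and a sequence $(g_n)$ with $g_m\notin W^3g_nH$ for $m\ne n$. By Effros's theorem, there are open sets $O_n$ with $O_n\cap Gx_0=Wg_nx_0$. For $m\ne n$, the open set $WO_n\cap O_m$ misses the dense set $Gx_0$, so it is empty. This is again an infinite $W$-separated family.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:expansive}]
Let $(X,\rho)$ be minimal, tame, and expansive with constant $c$. Choose a continuous $f\colon X\to\R^n$ and a rational $\varepsilon>0$ such that $\|f(x)-f(y)\|\le\varepsilon$ implies $\rho(x,y)\le c$. Let $U$ be given by Proposition~\ref{p:contract}.

Let $r>0$. By expansiveness and compactness, there is a finite $A\subseteq G$ such that $\max_{a\in A}\rho(ax,ay)\le c$ implies $\rho(x,y)<r$. If $Ag\subseteq T(U)$, then $\diam gU\le r$. Thus $U$ has translates of arbitrarily small diameter. The translates of a nonempty open set $O$ cover $X$, and this cover has a Lebesgue number, so $O$ contains a translate of $U$. Lemma~\ref{l:generic} now gives the required orbit.

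For the count, use Theorem~\ref{t:metr} to fix a countable dense subset of $C(\Mt(G),\R^n)$ for each $n$. Let $\tau\colon\Mt(G)\to X$ be a $G$-map, and choose $f'$ in the dense set with $\|f'-f\circ\tau\|\le\varepsilon/4$. Then
\[
\tau(x)=\tau(y)\iff \sup_{g\in G}\|f'(gx)-f'(gy)\|\le\varepsilon/2.
\]
So the pair $(f',\varepsilon)$ determines $X$ up to isomorphism.
\end{proof}

\subsection{Colorings of bounded VC dimension}
The automorphism group of an $\omega$-categorical structure is Roelcke precompact, so the preceding results apply to it.

\begin{proof}[Proof of Theorem~\ref{t:ramsey}]
\ref{i:fin}. Fix $a\in\Omega$ and define $f\in C(2^\Omega)$ by $f(x)=x(a)$. Since $G$ is transitive on $\Omega$, we have $d_f(x,y)=1$ whenever $x\ne y$. Shattering a given finite set is a clopen condition on subflows, so the subflows of VC dimension at most $d$ form a compact set. The function $f$ is tame on each of them. By Proposition~\ref{p:rigid} with $\varepsilon=1/2$, each has a neighborhood whose members share a point. Such a neighborhood contains at most one minimal subflow, and \ref{i:fin} follows by compactness.

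\ref{i:exp}. Let $Y$ be one of these minimal subflows. It is tame, as the translates of $f$ generate $C(Y)$. Fix a $G$-map $\pi\colon M\to Y$. Every other one has the form $\pi\circ\gamma$, and distinct maps give functions $f\circ\pi\circ\gamma$ at distance $1$. By Proposition~\ref{p:precompact}, there are finitely many such maps.

We can therefore list as $\pi_1,\dots,\pi_n$ all the $G$-maps $M\to2^\Omega$ whose image has VC dimension at most $d$. Let $Z\subseteq(2^\Omega)^n$ be the image of $(\pi_1,\dots,\pi_n)$. This flow is minimal, tame, and expansive. By Theorem~\ref{t:expansive}, some $z_0\in Z$ has a co-precompact stabilizer $H$. A co-precompact subgroup of an oligomorphic group is oligomorphic.

Let $\chi$ be a finite coloring of VC dimension at most $d$, and let $\psi\colon M\to\overline{G\cdot\chi}$ be a $G$-map. Taking closures does not increase VC dimension. So for each color $i$, the map sending $x$ to the $i$th color class of $\psi(x)$ is one of $\pi_1,\dots,\pi_n$. Hence $\psi$ factors through $Z$, and the image $\chi'$ of $z_0$ is $H$-invariant.

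\ref{i:deg}. Let $t$ be the number of $H$-orbits on $\Omega$. The coloring $\chi'$ takes at most $t$ values, and some translate $g\cdot\chi$ agrees with it on the finite set $\Emb(\bA,\bB)$. Take $\bB'=g^{-1}\bB$.
\end{proof}

\section{Tame proximal flows and amenability}\label{s:prox}

A flow $X$ is \emph{proximal} if every orbit closure in $X\times X$ meets the diagonal. It is \emph{strongly proximal} if the orbit closure of every Radon probability measure on $X$ contains a Dirac measure. We use the dynamical Bourgain--Fremlin--Talagrand theorem \cite{GM06}: if $X$ is metrizable and tame, then every element of the closure of $G$ in $X^X$ is the pointwise limit of a \emph{sequence} from $G$. The first half of the next proof follows \cite[Theorem~4.1]{MNT}, and the second is a known argument (see \cite{Gl}).

\begin{proof}[Proof of Theorem~\ref{t:structure}\,\ref{i:prox}]
As $K$ is compact, $P=\Mt(G)/K$ is a flow, and it is metrizable, minimal, and tame. Every orbit closure in $M\times M$ contains a pair $(x,\gamma x)$, whose two entries have the same image in $P$. So $P$ is proximal.

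Let $X$ be minimal, tame, and proximal, let $\tau\colon\Mt(G)\to X$ be a $G$-map, and let $k\in K$. The image of $(\tau,\tau\circ k)$ is a minimal subflow of $X\times X$, so it lies in the diagonal. Hence $\tau$ factors through $P$.

Since $P$ is proximal, the closure of $G$ in $P^P$ contains a constant map, say with value $p$. Choose a sequence $(g_n)$ converging to it pointwise. By dominated convergence, $g_n\mu\to\delta_p$ for every probability measure $\mu$ on $P$.
\end{proof}

\begin{cor}\label{c:amenable}
Every minimal tame flow of an amenable, Roelcke precompact Polish group is equicontinuous.
\end{cor}
\begin{proof}
An invariant measure on $P$ must be a Dirac measure, so $P$ is a point. Thus $K$ acts transitively on $\Mt(G)$, and it acts freely by minimality. Identify $\Mt(G)$ with $K$. The action of $G$ commutes with the left translations of $K$, so it is by right translations and is equicontinuous. Equicontinuity passes to factors.
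\end{proof}

\section{Examples}\label{s:ex}

\subsection{Groups with non-metrizable universal minimal flow}
Let $G$ be the automorphism group of the two-tree structure of \cite{BHK}, or of the vector spaces with a bilinear pairing of \cite{BHJN}. These groups are oligomorphic and amenable, and $M(G)$ is not metrizable. By Corollary~\ref{c:amenable}, $\Mt(G)$ is the Bohr compactification of $G$.

Carnevale, Feller, Karl, and Pinsker \cite[Section~5]{CFKP} construct a transitive homogeneous structure $\bF$ in a finite relational language for which $2^{\bF}$ has continuum many pairwise disjoint subflows. So the dimension hypothesis in Theorem~\ref{t:ramsey} cannot be dropped. By that theorem, all but countably many of those subflows have infinite VC dimension.

\subsection{Circular flows}
The group $\Homeo_+(S^1)$ is Roelcke precompact, and its universal minimal flow is the circle \cite{Pe}, which is tame. Here $\Mt(G)=M(G)$ and $K$ is trivial.

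For the dense local order $\mathbf S(2)$, the flow $M(G)$ is the space of partitions into two half-circles \cite{NVT13}. Arcs have VC dimension at most $3$, so again $\Mt(G)=M(G)$. The group $K$ has order $2$ and exchanges the halves, and $\Mt(G)/K$ is the proximal flow computed in \cite[Section~5]{MNT}.

\subsection{The integers}
Roelcke precompactness cannot be omitted. The Bohr compactification of $\mathbb Z$ is a minimal tame flow that is not metrizable. The Sturmian subshifts are continuum many minimal subflows of $2^{\mathbb Z}$ of VC dimension at most $3$. They are expansive and tame, have no $G_\delta$ orbit, and have non-compact automorphism groups.

\end{document}
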